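# Sign of the CMB Temperature–Polarization Correlation Produced by Relic Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relic gravitational waves are commonly said to make the CMB temperature–polarization spectrum $C_\ell^{TE}$ negative at lower multipoles. We determine when this is true. Starting from the exact integral equation of radiative transfer, we reduce the recombination signal at lower multipoles to one universal integral, with an error bound that holds to all orders of Thomson scattering. We evaluate this integral exactly for every $\ell\ge2$ and every tensor spectral index $|\nu|<1$. It is negative for all $\ell$ if and only if $\nu\le4-2\sqrt3\approx0.536$. Bluer spectra give a positive correlation over a range of multipoles well below the first polarization peak, so the usual sign rule is false in general. We extend the criterion to spectra that are not power laws. For a flat spectrum we obtain a closed formula at every $\ell$. The results are asymptotic in the ratio of the conformal times of recombination and today, and they exclude reionization.

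## I. Introduction

Relic gravitational waves perturb both the temperature and the polarization of the cosmic microwave background (CMB). Auto-correlations are positive whatever their source. The $TE$ cross-correlation has a sign, and the sign can say something about the type of perturbation.

Crittenden, Coulson and Turok [2] found that scale-invariant tensor and scalar perturbations give large-angle correlations of opposite signs. Baskaran, Grishchuk and Polnarev [1], hereafter BGP, concluded that the tensor $C_\ell^{TE}$ must be negative at lower $\ell$. This rule underlies the detection methods of Refs. [3,4]. Its analytical justification takes the temperature to be proportional to the wave amplitude $h$ at decoupling, and the polarization to be proportional to $h'$. The correlation then has the sign of $(h^2)'$, which is negative for long waves whatever their spectrum.

The temperature estimate in this argument omits a line-of-sight integral. Xia and Zhang [5] used the same approximation, found it inaccurate on large scales, and left its improvement open. Flauger and Weinberg [6] kept the integral and simplified the Bessel functions at large $\ell$, as Starobinsky [7] had done for the temperature spectrum. Their $TE$ formula remains a multiple integral to be computed numerically. Recently Inoue, Hazumi and Huang [8] computed the response to narrow wavenumber bands and stressed that its sign depends on the relative phase of the two transfer functions. We know of no proof of the sign rule, and no determination of the spectra for which it holds. The question matters because blue tensor spectra remain under active study [9].

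In this paper we keep the full line-of-sight integral and evaluate the correlation exactly in the regime of lower multipoles. We prove the rule for $-1<\nu\le4-2\sqrt3$ and show that the upper limit is sharp. The rule turns out to rest on a partial cancellation. At a given large $\ell$, only waves with $\ell<k<1.28\,\ell$ produce an anticorrelation, where $k$ is measured in units of the inverse present conformal time. Shorter waves that are still outside the horizon at decoupling produce a positive correlation.

Section II states the assumptions and the properties of the mode functions. Section III bounds the solution of the transfer equation. In Sec. IV we reduce $C_\ell^{TE}$ to a universal integral and evaluate it. Section V determines its sign, and Sec. VI compares the flat-spectrum result with the earlier approximation. The appendices contain the error estimates and the inequalities.

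## II. General properties of the waves and of the background

### A. Basic definitions

We work in a spatially flat universe and choose the unit of conformal time so that $\eta=1$ today. We put $\chi=1-\eta$ and $\mathcal H=a'/a$. As in BGP, anisotropic stresses are ignored, and the mode function obeys
$$h''+2\mathcal Hh'+k^2h=0,\qquad h(0)=1,\quad h'(0)=0. \tag{1}$$
The primordial metric power spectrum is $P(k)$. For a power law, $P=P_0k^\nu$, where $\nu={\rm n}-1$ in the notation of BGP.

Let $q\ge0$ be the Thomson scattering rate, $\tau(\eta)=\int_\eta^1q\,d\eta'$ the optical depth, and $g=qe^{-\tau}$ the visibility function. Our small parameter $\epsilon\le1/2$ is the time at which recombination is complete. We assume only that
$$q(\eta)=0\quad\text{for }\eta>\epsilon,\qquad \tau(\epsilon/2)\ge2. \tag{2}$$
The shape and width of $g$ are otherwise arbitrary. For the scale factor we assume, with some constant $c_0$,
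$$1\le\eta\mathcal H\le c_0,\qquad \Big|\frac{\eta^2a''}{a}\Big|\le c_0,\qquad |\eta\mathcal H-2|\le c_0\Big(\frac\epsilon\eta+\lambda\eta\Big). \tag{3}$$
The case $\lambda=0$ includes the matter–radiation universe of BGP, $a\propto\eta(\eta+2\eta_e)$ with $\eta_e\le\epsilon$. The case $\lambda=1$ also allows a cosmological constant.

Below, $C$ denotes constants that depend only on $c_0$ and on the exponents involved. They never depend on $\ell$, $\epsilon$ or $q$.

### B. Mode functions

The quantity $h'^2+k^2h^2$ does not increase, so $|h|\le1$ and $|h'|\le k$. Integrating Eq. (1) once gives
$$-h'=k^2b\,\bar h,\qquad b(\eta)=\frac1{a^2}\int_0^\eta a^2d\eta',\qquad \frac{\eta}{2c_0+1}\le b\le\eta, \tag{4}$$
where $\bar h$ is the average of $h$ over earlier times with weight $a^2$. Hence $|\bar h|\le1$ and $1-\bar h\le k^2\eta^2/2$.

The matter-era solution is $h_0(k\eta)$, with $h_0(y)=3j_1(y)/y$. A dot will denote $d/dy$. Appendix A shows that for all $k$ and $\eta$,
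$$\Big|\frac{h'}{1+k\epsilon}-k\dot h_0(k\eta)\Big|\le C\Big[\frac{k\min(1,k\epsilon)}{(1+k\eta)^2}+\frac{\lambda}{1+k\eta}\Big]. \tag{5}$$

## III. The integral equation of radiative transfer

### A. Exact formulas

Put $L=\ell(\ell+1)$ and $N=\sqrt{L(L-2)}$. The exact linear theory [1,10] gives
$$C_\ell^{TE}=4\pi\gamma^2\int_0^\infty\frac{dk}kP(k)\,\Theta_\ell(k)\,\mathcal E_\ell(k), \tag{6}$$
$$\Theta_\ell=N\int_0^1(e^{-\tau}h'-g\Pi)\,G(k\chi)\,d\eta,\qquad \mathcal E_\ell=\int_0^1g\Pi\,E(k\chi)\,d\eta. \tag{7}$$
The constant $\gamma$ converts to units of intensity, and the projection functions are
$$G(x)=\frac{j_\ell(x)}{x^2},\qquad E(x)=\Big(2-\frac{L+2}{x^2}\Big)j_\ell(x)-\frac2xj_\ell'(x). \tag{8}$$

The product $g\Pi$ is the function $\Phi$ of BGP. It is determined by the Volterra equation [1,11]
$$\Pi(\eta)=\int_0^\eta e^{\tau(\eta)-\tau(\eta')}\Big[\frac7{10}K_+\,q(\eta')\Pi(\eta')-\frac1{10}K_-\,h'(\eta')\Big]d\eta'. \tag{9}$$
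Here $K_\pm$ is the average of $\cos[k\mu(\eta-\eta')]$ over $-1\le\mu\le1$ with weight $(1\pm\mu^2)^2$. In particular, $|K_\pm|\le1$ and $1-K_\pm\le k^2(\eta-\eta')^2/2$.

### B. Bounds to all orders of scattering

The operator acting on $\Pi$ in Eq. (9) has supremum norm at most $7/10$. Iteration therefore converges, even if the total optical depth is infinite. If $K_\pm$ are replaced by 1, the series sums to $\mathcal T(-h')$, where
$$\mathcal Tf(\eta)=\frac1{10}\int_0^\eta f(\eta')\,e^{\frac3{10}[\tau(\eta)-\tau(\eta')]}d\eta'.$$
This is the zero-order solution of BGP, which goes back to Ref. [12].

Its error can be bounded term by term. Each term of the iteration is an integral over ordered times $\eta_0<\dots<\eta_m<\eta$. The integrand is the corresponding nonnegative integrand of $k^2\mathcal Tb$, multiplied by $\bar h(\eta_0)$ and by one factor $K_\pm$ for each free flight. All these factors lie in $[-1,1]$, so their product differs from 1 by at most the sum of their separate deviations. The time $\eta_0$ and the flight times add up to $\eta$, so that sum is at most $k^2\eta^2/2$. Thus, for every $k$,
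$$|\Pi|\le\min(k^2\mathcal Tb,\;k\mathcal T1),\qquad |\Pi-k^2\mathcal Tb|\le\tfrac12(k\eta)^2\,k^2\mathcal Tb. \tag{10}$$

Changing the order of integration gives
$$\int_0^1g\,\mathcal Tf\,d\eta=\int_0^1wf\,d\eta,\qquad w=\tfrac17\big(e^{-3\tau/10}-e^{-\tau}\big).$$
At leading order the ionization history will enter only through the positive number
$$D=\int_0^1wb\,d\eta.$$
The weight $w$ decreases with $\tau$ for $\tau\ge2$. By (2) it is therefore nondecreasing in $\eta$ on $(0,\epsilon/2]$, and the mean of $\eta$ with weight $w$ is at least $\epsilon/4$. With (4) this gives
$$\epsilon\int_0^1w\,d\eta\le CD. \tag{11}$$

Equation (10) already shows that the sign rule cannot hold for all spectra. For $k<\sqrt2$ we have $h'<0$ and $\Pi>0$ at all times. The identity $(x^2j_\ell')'=(L-x^2)j_\ell$ shows that $j_\ell$ and $j_\ell'$ are positive for $0<x<\sqrt2$, so $G>0$ and $E<0$ there. Both integrals in (7) are then negative. A spectrum confined to $k<\sqrt2$ thus gives $C_\ell^{TE}>0$ for every $\ell$. This argument does not use (2), so it holds with reionization as well. We now turn to extended spectra.

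## IV. The $TE$ power spectrum at lower multipoles

### A. Reduction to a universal integral

Define
$$u(x)=\int_0^x\dot h_0(y)\,G(x-y)\,dy,\qquad A_\ell(\nu)=\int_0^\infty x^{\nu+1}u(x)E(x)\,dx. \tag{12}$$
The function $Nu(k)$ is the complete Sachs–Wolfe integral of a matter-dominated universe.

Let $|\nu|<1$, $0\le\theta\le1$ and $\nu+\theta<1$. In Appendix A we derive from (5), (10) and (11) that, for all $\ell\ge2$,
$$\int_0^\infty k^{\nu+1}|uE|\,dk\le C\ell^{\nu-2}, \tag{13}$$
$$\int_0^\infty k^{\nu+1}\Big|\frac{\Theta_\ell\mathcal E_\ell}{NDk^2}-uE\Big|dk\le C\ell^{\nu-2}\Big[(\epsilon\ell)^\theta+\lambda\frac{\ln\ell}\ell\Big]. \tag{14}$$
These integrals run over all wavenumbers, including those inside the horizon at recombination. For a power-law spectrum it follows that
$$C_\ell^{TE}=4\pi\gamma^2P_0DN\Big\{A_\ell(\nu)+O\Big(\ell^{\nu-2}\Big[(\epsilon\ell)^\theta+\lambda\frac{\ln\ell}\ell\Big]\Big)\Big\}. \tag{15}$$
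By lower multipoles we mean the regime $\epsilon\ell\ll1$. The first polarization peak lies at $\epsilon\ell$ of order one.

### B. Exact temperature multipoles

Write $(f_1*f_2)(x)=\int_0^xf_1(y)f_2(x-y)\,dy$, and introduce
$$\psi=xj_\ell,\qquad \varphi=x\,(j_0*j_\ell),\qquad Q=1-L/x^2.$$
These functions satisfy
$$\psi''+Q\psi=0,\qquad \varphi''+Q\varphi=2\psi/x. \tag{16}$$
To verify the second equation, note that the Laplace transform $\hat\jmath(t)$ of $j_\ell$ obeys $[(1+t^2)\hat\jmath']'=L\hat\jmath$. The transform of $\varphi/x$ is $v=\hat\jmath\,\mathrm{arccot}\,t$. It obeys $[(1+t^2)v']'-Lv=-2\hat\jmath'$, which is the transformed equation for $\varphi$.

Equation (16) identifies $\varphi$ as the derivative of a regular Coulomb wave function with respect to the charge parameter. It is $O(x^{\ell+2})$ at the origin, and $\varphi,\varphi'=O(\ln x)$ at infinity.

Since $h_0=\frac32(j_0+\ddot\jmath_0)$, the function $W=j_0*G$ determines $u$:
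$$u=\tfrac32\,(W''+W-G')'-G. \tag{17}$$
To find $W$, apply the identity $x(j_0*f)=\sin*f+j_0*(xf)$ twice:
$$x^2W=x\,(\sin*G)+\sin*(xG)+\varphi/x.$$
The convolution $\sin*f$ is the solution of $X''+X=f$ with zero initial data. Direct differentiation with (16) then shows that
$$\sin*(xG)=\frac\psi L,\qquad \sin*G=\frac{2\psi'+L\psi/x}{N^2}.$$
Therefore
$$W=\frac\varphi{x^3}+\frac{2\psi'}{N^2x}+\frac{2(L-1)\psi}{N^2x^2}.$$
Substituting in (17) and eliminating second derivatives, we obtain
$$\begin{aligned}\tfrac23u={}&\Big[\frac6{x^4}-\frac{11L+60}{x^6}\Big]\varphi+\frac{L+36}{x^5}\varphi'+\frac{10+24/L}{x^4}\psi'\\&+\Big[\frac{1/3+6/L}{x^3}-\frac{L+46+24/L}{x^5}\Big]\psi+\frac4{N^2}\Big(\frac\psi{x^2}\Big)'.\end{aligned} \tag{18}$$
In the same notation, $xE=(2-L/x^2)\psi-2\psi'/x$.

### C. Integration over wavenumbers

All the required integrals reduce to two families. The first is a Weber–Schafheitlin integral [13]:
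$$M(s)=\int_0^\infty x^s\psi^2dx=\frac{\sqrt\pi\;\Gamma(-\frac{s+1}2)\,\Gamma(\ell+\frac{s+3}2)}{4\,\Gamma(-\frac s2)\,\Gamma(\ell+\frac{1-s}2)},\qquad -2\ell-3<s<-1. \tag{19}$$
The second is
$$S(s)=\int_0^\infty x^s\psi\varphi\,dx,\qquad -2\ell-4<s<-1.$$
Although $\psi\varphi$ oscillates, Appendix B proves that
$$0<S(s)<2M(s), \tag{20}$$
the upper bound applying wherever $M(s)$ converges.

Integration by parts with (16) gives
$$\begin{aligned}
\int x^s\psi\psi'&=-\tfrac s2M(s-1),\\
\int x^s\psi'^2&=M(s)+\big[\tfrac{s(s-1)}2-L\big]M(s-2),\\
\int x^s\varphi\psi'&=-\tfrac s2S(s-1)+\tfrac{M(s)}{s+1},\\
\int x^s\varphi'\psi&=-\tfrac s2S(s-1)-\tfrac{M(s)}{s+1},\\
\int x^s\varphi'\psi'&=S(s)+\big[\tfrac{s(s-1)}2-L\big]S(s-2)-M(s-1).
\end{aligned}$$
The third and fourth lines use $(\varphi'\psi-\varphi\psi')'=2\psi^2/x$.

Put $\delta=1-\nu\in(0,2)$, $M_j=M(\nu-j)$ and $S_j=S(\nu-j)$. Every integral below converges if $\ell\ge3$, or if $\ell=2$ and $\delta<1$. Multiplying (18) by $x^{\nu+1}E$ and integrating, we find
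$$\tfrac23A_\ell=12S_4+s_6S_6+s_8S_8+m_3M_3+m_5M_5+m_7M_7, \tag{21}$$
with
$$\begin{aligned}
s_6&=-L(26-\delta)+30\delta-72,\\
s_8&=\tfrac12L^2(20-\delta)+L(60-18\delta-\delta^2)-12(6+\delta)(10+3\delta),\\
m_3&=\frac23+\frac{12}L+\frac{4(\delta-5)}{N^2},\\
m_5&=\frac{2L+84}{3+\delta}-\frac{7L}3-89+\frac{29\delta}3+\frac{18\delta-42}L+\frac{2L(5-\delta)-4\delta(3+\delta)}{N^2},\\
m_7&=L^2+L(48-4\delta)+114-56\delta-10\delta^2-\frac{L^2+58L+120}{5+\delta}-\frac{24(3+\delta)(5+\delta)}L.
\end{aligned}$$

The moments are connected by recurrences, derived in Appendix B:
$$M_j=r_jM_{j+2},\qquad S_j=r_jS_{j+2}+\frac{2\delta+2j-3}{2(\delta+j-2)}M_{j+1}, \tag{22}$$
$$r_j=(\delta+j-1)\Big[\frac L{\delta+j-2}-\frac{\delta+j}4\Big].$$
We use them to eliminate $S_4$, $S_6$, $M_3$ and $M_5$, except that the terms containing $N^{-2}$ are left as a multiple of $M_5$. The result is
$$\boxed{\;\tfrac23A_\ell(\nu)=p\,M_7+\rho\,M_5+\sigma\,S_8\;} \tag{23}$$
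where
$$\rho=\frac{3+\delta}{N^2}\Big[\frac{2L(\delta-5)}{1+\delta}-\delta^2-\delta+10\Big], \tag{24}$$
$$\begin{aligned}4(2+\delta)(4+\delta)\,\sigma={}&-2\delta(40-\delta^2)(L-12)^2\\&-(\delta^5+19\delta^4-26\delta^3-484\delta^2+1096\delta+480)(L-12)\\&-3(2-\delta)(\delta^5+12\delta^4-11\delta^3-182\delta^2+720\delta+480),\end{aligned} \tag{25}$$
and $p=p_2L^2+p_1L+p_0+p_{-1}/L$, with
$$\begin{aligned}
p_2&=-\frac23+\frac2{(3+\delta)^2}+\frac4{(1+\delta)(5+\delta)}=-\frac{2(2+\delta)(4+\delta)(\delta^2+6\delta-3)}{3(1+\delta)(3+\delta)^2(5+\delta)},\\
p_1&=\frac{\delta^2+35\delta}4-\frac{109}6+\frac{16}{1+\delta}+\frac{27}{2+\delta}-\frac{23}{3+\delta}+\frac{84}{(3+\delta)^2}-\frac{12}{4+\delta}-\frac{58}{5+\delta},\\
p_0&=\frac{\delta^4}{24}-\frac{11\delta^3}6-\frac{445\delta^2}{24}+\frac{91\delta}3+138-\frac{36}{1+\delta}-\frac9{2+\delta}-\frac{138}{3+\delta}-\frac{96}{4+\delta}-\frac{120}{5+\delta},\\
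p_{-1}&=\tfrac34(5+\delta)(\delta^3+3\delta^2-16\delta-16).
\end{aligned} \tag{26}$$

## V. Sign of the $TE$ correlation

### A. The critical spectral index

The coefficient $p_2$ changes sign at $\delta_c=2\sqrt3-3$, that is, at
$$\nu_c=4-2\sqrt3\approx0.536.$$
Appendix C shows that $p<0$, $\rho<0$ and $\sigma\le0$ whenever $\ell\ge3$ and $\delta_c\le\delta<2$. It also shows that $A_2(\nu)<0$ for all $|\nu|<1$. Since $M$ and $S$ are positive, we conclude that
$$A_\ell(\nu)<0\qquad\text{for all }\ell\ge2\text{ and }-1<\nu\le\nu_c. \tag{27}$$

The upper limit cannot be raised. By (19) and (20), all terms of (23) other than $p_2L^2M_7$ are $O(\ell^{\nu-3})$. Therefore
$$\lim_{\ell\to\infty}\ell^{2-\nu}A_\ell(\nu)=-\frac{\sqrt\pi\,\Gamma(1-\frac\nu2)}{4\,\Gamma(\frac{3-\nu}2)}\;\frac{\nu^2-8\nu+4}{(4-\nu)(6-\nu)}. \tag{28}$$
This limit is negative for $\nu<\nu_c$ and positive for $\nu>\nu_c$.

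The reversal is not confined to very large $\ell$. At $\delta=0$ the coefficients become
$$\sigma=-15(L-6),\qquad \rho=\frac{30(1-L)}{N^2},\qquad p=\frac{16L^2}{45}-\frac{8L}5+\frac72-\frac{60}L.$$
We also have $M(-2)=\pi/[2(2\ell+1)]$ and, from Appendix B, $S(-3)=[\pi-2M(-2)]/4L$. Equations (22) and (23) then give, for $\ell\ge3$,
$$\lim_{\nu\to1}A_\ell(\nu)=\pi\Big[\frac1{10(2\ell+1)}-\frac3{N^2}\Big]. \tag{29}$$
This is positive for every $\ell\ge4$.

We can now return to the physical spectrum through Eq. (15). For $\nu<\nu_c$, Eqs. (27) and (28) show that $\ell^{2-\nu}A_\ell$ stays below a negative constant for all $\ell$. For $\nu>\nu_c$ it exceeds a positive constant at large $\ell$. Hence, for $\lambda=0$ and any ionization history satisfying (2), there are constants $\kappa>0$ and $\ell_0$, depending only on $\nu$ and $c_0$, with the following properties.

1. If $-1<\nu<\nu_c$, then $C_\ell^{TE}<0$ for **all** $2\le\ell\le\kappa/\epsilon$. At $\nu=\nu_c$, each fixed multipole is negative once $\epsilon$ is small enough.
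2. If $\nu_c<\nu<1$, then $C_\ell^{TE}>0$ for **all** $\ell_0\le\ell\le\kappa/\epsilon$.
3. For each fixed $\ell\ge4$ there is an interval of indices just below 1 for which $C_\ell^{TE}>0$ once $\epsilon$ is small enough.

With a cosmological constant ($\lambda=1$), the signs for $\nu<\nu_c$ and $\nu>\nu_c$ are the same in the range $\ell_0\le\ell\le\kappa/\epsilon$. The critical index is unchanged.

### B. General primordial spectra

Introduce the function
$$F(\mu)=-1+\tfrac32\mu^2+\tfrac32\mu(1-\mu^2)\,\mathrm{artanh}\,\mu=-1+3\mu^2-3\sum_{m\ge2}\frac{\mu^{2m}}{(2m-3)(2m-1)}. \tag{30}$$
It is concave as a function of $\mu^2$, with $F(0)=-1$ and $F(1)=1/2$. It therefore has exactly one zero in $(0,1)$, at $\mu_0\approx0.62$.

Let $B(z)=\int_0^1(1-\mu^2)^zd\mu$. One integration by parts gives
$$\int_0^1(1-\mu^2)^zF\,d\mu=-\frac{2z+1}{2(z+2)}B(z).$$
Applying this at $z=-\nu/2$ and $z=1-\nu/2$, we can rewrite (28) as
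$$\lim_{\ell\to\infty}\ell^{2-\nu}A_\ell(\nu)=\frac12\int_0^1(1+\mu^2)F(\mu)\,t^\nu\,d\mu,\qquad t=(1-\mu^2)^{-1/2}. \tag{31}$$

Now regard $Nk\,uE\,dk$ as a signed measure in the variable $t=k/\ell$. By (13), its absolute moments of every order $|\nu|<1$ are bounded uniformly in $\ell$. Every sequence of these measures therefore has a weakly convergent subsequence, and the moments converge along it. Moments on an interval of $\nu$ determine a measure, by analytic continuation and uniqueness of the Fourier transform in $\ln t$. So the only possible limit is the measure on the right of (31).

Write $P(k)=P_*f(k/\ell)$, where $f$ is continuous and $f(t)\le C(t^{\nu_0}+t^{-\nu_0})$ for some $0\le\nu_0<1$. Combining the weak convergence with (14) at $\nu=\pm\nu_0$, we find that as $\ell\to\infty$ and $\epsilon\ell\to0$,
$$C_\ell^{TE}=2\pi\gamma^2DP_*\Big[\int_0^1(1+\mu^2)F(\mu)\,f\Big(\frac1{\sqrt{1-\mu^2}}\Big)d\mu+o(1)\Big]. \tag{32}$$
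By the Arzelà–Ascoli theorem, the convergence is uniform over locally equicontinuous families of $f$ that obey a common bound of this form.

The kernel in (32) is negative for $1<k/\ell<t_0$ and positive for $k/\ell>t_0$, where $t_0=(1-\mu_0^2)^{-1/2}\approx1.28$. A band of power lying above $t_0\ell$, at a fixed ratio to $\ell$, thus gives a positive correlation.

The single change of sign also turns $\nu_c$ into a criterion on the local slope $d\ln P/d\ln k$. Take $P_*=P(\ell)$. Suppose that the slope is everywhere at most $\nu_0$ in absolute value, and that for $k\ge\ell$ it is at most some $\nu_1\in(-1,\nu_c)$. Then $f=t^{\nu_1}r(t)$, with $r$ nonincreasing for $t\ge1$ and $r(t_0)\ge t_0^{-2}$. Since $[r(t)-r(t_0)]F\le0$, the integral in (32) is at most $r(t_0)$ times its negative value for $f=t^{\nu_1}$.

Thus $C_\ell^{TE}<0$ for all such spectra when $\ell$ is large and $\epsilon\ell$ is small. Reversing the inequalities shows that a slope of at least $\nu_1>\nu_c$ for $k\ge\ell$ gives $C_\ell^{TE}>0$.

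## VI. The flat spectrum and comparison with earlier approximations

For $\nu=0$ all the moments reduce to $M(-3)=1/2L$ and to
$$S(-2)=\frac1{2(2\ell+1)}\Big(\frac{\pi^2}3+\sum_{m=1}^\ell\frac1{m^2}\Big), \tag{33}$$
which is derived in Appendix B. The coefficients in (23) become
$$\sigma=-\frac{(L-2)(13L-105)}{10},\qquad p+\rho r_5=-\frac{5L^2}{24}-\frac{71L}{15}+\frac{333}{10}-\frac6L.$$
Using (22) to express $S(-8)$ through $S(-2)$, we obtain
$$A_\ell(0)=-\frac{3(L-2)(13L-105)\,S(-2)+R(L)/[12L^2(L-2)]}{(4L-3)(4L-15)(4L-35)}, \tag{34}$$
$$R(L)=64L^5-91L^4-9536L^3+45942L^2-35136L+7560.$$
For $\ell=2$, both this expression and the separate formula (C1) give $A_2(0)=-\frac1{12}-\frac{2\pi^2}{385}$.

The approximation of Refs. [1,3,5] keeps only the boundary term after integrating the temperature by parts. At lower multipoles this amounts to replacing $u$ by $-G$, which gives
$$A_\ell^{\rm app}(0)=-\frac{2(L-5)}{3N^2}.$$
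The two formulas compare as follows.

| $\ell$ | $A_\ell(0)$ | $A_\ell^{\rm app}(0)$ |
|---|---|---|
| 2 | $-0.135$ | $-0.0278$ |
| 3 | $-0.0376$ | $-0.0389$ |
| 10 | $-0.00151$ | $-0.00589$ |
| $\ell\to\infty$ | $-1/(12\ell^2)$ | $-2/(3\ell^2)$ |

The approximation has the right sign for a flat spectrum, but its large-$\ell$ value is eight times too large. This concerns only the analytical estimates of those papers, whose numerical calculations keep the full integral.

The reason for the discrepancy is visible in (30), because
$$F(\mu)=\int_0^\infty\dot h_0(y)\cos\mu y\,dy.$$
Here $\mu$ is the cosine of the angle between the wavevector and the line of sight. Keeping only the boundary term sets $F=-1$, which is correct for a wavevector perpendicular to the line of sight. For other directions the photon crosses a good part of a wavelength while the amplitude decays. It then accumulates a frequency shift that can have the opposite sign. A blue spectrum gives these directions more weight.

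## VII. Conclusions

We have determined when relic gravitational waves anticorrelate the CMB temperature and $E$ polarization at lower multipoles. Among power laws with $|\nu|<1$, the leading recombination signal is negative at every multipole exactly when $\nu\le4-2\sqrt3$. This proves the conclusion of BGP, in this regime, for slow-roll spectra and for their preferred index $\nu=0.2$. It also shows that the conclusion is not a property of gravitational waves as such. Equations (23) and (34) give the amplitude at each multipole, and Eq. (32) covers spectra of general shape.

The results have definite limits. Apart from the long-wave example of Sec. III, they concern the ensemble-averaged tensor signal from recombination, without reionization or neutrino stresses. They are asymptotic in $\epsilon\ell$, and we have not computed the constants $\kappa$ and $\ell_0$. In our universe $\epsilon$ is a few per cent. Because the leading term involves a cancellation, corrections at observed multipoles may be large, and the index at which a particular multipole changes sign may differ appreciably from $\nu_c$. Locating that index, and treating $\nu\ge1$, require further work. What is established here is that a sign test for gravitational waves needs an assumption about their primordial spectrum.

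## Appendix A: Error estimates

**(i) Mode functions.** Put $y=k\eta$ and $e=k\epsilon$. We use the following consequence of Gronwall's inequality. If $\ddot X+(1-V)X=f$ for $y\ge1$, with $|V|\le C/y^2$, then $|X|+|\dot X|$ is bounded by a constant times the sum of its value at $y=1$ and $\int_1^y|f|$.

Applied to $X=ah$, this gives $|\dot h|\le Ca|_{y=1}/a$ for $y\ge1$. We bound the ratio of scale factors by integrating (3), using $\eta\mathcal H\ge1$ for $y\le e$ and the last inequality of (3) for $y\ge\max(1,e)$. The result is
$$|\dot h|\le C(1+e)(1+y)^{-2}.$$
Since $|\dot h_0|\le C(1+y)^{-2}$, this proves (5) for $e\ge1$.

For $e\le1$, the difference $d=h-h_0$ satisfies
$$\ddot d+\frac4y\dot d+d=f,\qquad |f|\le2c_0\Big(\frac e{y^2}+\frac\lambda k\Big)|\dot h|.$$
For $y\le1$ we have $|\dot h|\le y$ and $\dot d=y^{-4}\int_0^yy'^4(f-d)\,dy'$. Hence $|d|+|\dot d|\le C(e+\lambda/k)$.

For $y\ge1$, the function $X=y^2d$ obeys $\ddot X+(1-2/y^2)X=y^2f$, with $|y^2f|\le C(e/y^2+\lambda/k)$. Thus $|\dot d|\le Cy^{-2}(e+\lambda y/k)$, and (5) follows.

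**(ii) Norms.** Define $\|f\|_\alpha^2=\int_0^\infty k^{2\alpha}f^2dk$, so that $\|f(k\chi)\|_\alpha=\chi^{-\alpha-1/2}\|f\|_\alpha$. By the Bessel recurrences, $E$ and $E'$ are combinations of $j_n$ with $n\ge0$, $|n-\ell|\le3$ and bounded coefficients (see Eq. (47) of Ref. [5]). Equation (19) therefore gives
$$\|E\|_\alpha+\|E'\|_\alpha\le C\ell^{\alpha-1/2}\quad(|\alpha|<\tfrac12),\qquad \|G\|_\beta\le C\ell^{\beta-5/2}\quad(-\tfrac12<\beta<\tfrac52).$$
From now on $|\alpha|<1/2$ and $0\le\theta\le1$. We repeatedly use $\min(1,k\epsilon)\le(k\epsilon)^\theta$ and Minkowski's inequality.

**(iii) Polarization.** Put $\hat E=(1+k\epsilon)\mathcal E_\ell/Dk^2$ and $\hat\Pi=(1+k\epsilon)\Pi/k^2$. For $\eta\le\epsilon$, Eq. (10) implies
$$|\hat\Pi-\mathcal Tb|\le2\min(1,k\epsilon)\,(\mathcal Tb+\epsilon\mathcal T1).$$
By (11), the last bracket has integral at most $CD$ against $g$. Now
$$\hat E-E=\frac1D\int g\,\big\{(\hat\Pi-\mathcal Tb)E(k\chi)+\mathcal Tb\,[E(k\chi)-E(k)]\big\}d\eta,$$
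where $\chi\ge1/2$ on the support of $g$. In the second term we use $|E(k\chi)-E(k)|\le k\int_{1-\epsilon}^1|E'(kt)|\,dt$ for $k\le1/\epsilon$. For $k>1/\epsilon$ we use the triangle inequality and $k^{-\theta}\le\epsilon^\theta$. This yields
$$\|\hat E-E\|_{\alpha-\theta}\le C\epsilon^\theta\ell^{\alpha-1/2}. \tag{A1}$$
Taking $\theta=0$ also gives $\|\hat E\|_\alpha\le C\ell^{\alpha-1/2}$.

**(iv) Temperature.** Splitting the time integral at $\eta=1/\ell$, we have
$$\int_0^1\Big\|\frac{kG(k\chi)}{(1+k\eta)^2}\Big\|_{1+\alpha}d\eta\le\frac C\ell\|G\|_{2+\alpha}+\|G\|_\alpha\int_{1/\ell}^1\frac{d\eta}{\eta^2\chi^{\alpha+1/2}}\le C\ell^{\alpha-3/2}. \tag{A2}$$
In particular, $\|u\|_{1+\alpha}\le C\ell^{\alpha-3/2}$. The same splitting gives
$$\int_0^1\Big\|\frac{G(k\chi)}{1+k\eta}\Big\|_{1+\alpha}d\eta\le C\ell^{\alpha-5/2}\ln\ell. \tag{A3}$$

Put $\hat\Theta=\Theta_\ell/[N(1+k\epsilon)]$. Then
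$$\hat\Theta-u=\int_0^1\Big[\frac{h'}{1+k\epsilon}-k\dot h_0\Big]G(k\chi)\,d\eta-\int_0^\epsilon\frac{(1-e^{-\tau})h'+g\Pi}{1+k\epsilon}\,G(k\chi)\,d\eta.$$
The first integral is controlled by (5), (A2) and (A3). In the second, the numerator is at most $k(1+g\mathcal T1)$ in absolute value, and $\int_0^\epsilon(1+g\mathcal T1)\,d\eta\le2\epsilon$. Hence $|\hat\Theta-u|\le R_1+R_2$, where
$$\|R_1\|_{1+\alpha-\theta}\le C\epsilon^\theta\ell^{\alpha-3/2},\qquad \|R_2\|_{1+\alpha}\le C\lambda\,\ell^{\alpha-5/2}\ln\ell. \tag{A4}$$

**(v) The product.** The difference in (14) equals $(\hat\Theta-u)\hat E+u(\hat E-E)$. Apply the Cauchy–Schwarz inequality with $\alpha=(\nu+\theta)/2$ to $R_1\hat E$ and to $u(\hat E-E)$. Apply it with $\alpha=\nu/2$ to $R_2\hat E$ and to $uE$. Equations (A1), (A2) and (A4) then give (13) and (14).

## Appendix B: Properties of the moments

The recurrences below are of the Kramers–Pasternack type, and Eq. (B3) is the first-order form of Gordon's Laplace integral for Coulomb functions [14]. We derive what is needed directly.

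Let $\mathcal L=\partial_x^3+4Q\partial_x+2Q'$. Equation (16) implies
$$\mathcal L(\psi^2)=0,\qquad \mathcal L(\psi\varphi)=\frac{4(\psi^2)'}x-\frac{2\psi^2}{x^2}. \tag{B1}$$
Multiplying by $x^{s+1}$ and integrating, we get
$$\begin{aligned}4(s+1)M(s)&=s(4L+1-s^2)M(s-2),\\4(s+1)S(s)&=s(4L+1-s^2)S(s-2)+2(2s+1)M(s-1).\end{aligned} \tag{B2}$$
These are Eqs. (22).

Let $Y(t)$ and $Z(t)$ be the Laplace transforms of $\psi^2/x$ and $\psi\varphi/x$. Multiplying (B1) by $x$ and transforming gives
$$[t(t^2+4)Y']'-4LtY=0,\qquad [t(t^2+4)Z']'-4LtZ=-4tY'-2Y.$$
The function $Y\arctan(2/t)$ solves the second equation. Both it and $Z$ are $O(t^{-2\ell-3})$ at infinity. Nonzero homogeneous solutions behave as $t^{2\ell}$ or $t^{-2\ell-2}$, so
$$Z=Y\arctan(2/t),\qquad\text{that is,}\qquad \frac{\psi\varphi}x=\frac{\sin2x}x*\frac{\psi^2}x. \tag{B3}$$
Insert this in the definition of $S$ and integrate by parts in the inner variable:
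$$S(s)=-(s+1)\int_0^\infty dx\,\frac{\psi^2(x)}x\int_0^\infty dy\,(x+y)^s\,\mathrm{Si}(2y). \tag{B4}$$
The sine integral satisfies $0<\mathrm{Si}<2$, which proves (20).

As $s\to-1$, Eq. (19) gives $(s+1)M(s)\to-1/2$, so large $x$ dominates (B4). Since $\mathrm{Si}(\infty)=\pi/2$, it follows that $(s+1)S(s)\to-\pi/4$. Equation (B2) then gives $4LS(-3)=\pi-2M(-2)$, as used in Sec. V.

Finally, with $n=\ell+1+2m$,
$$\frac\varphi x=\sum_{m\ge0}(-1)^m\frac{2(2n+1)}{(n-\ell)(n+\ell+1)}\,j_n.$$
Indeed, $x$ times this series satisfies (16), because $\sum_m(-1)^m(2n+1)j_n=xj_\ell$ telescopes, and it is $O(x^{\ell+2})$. The series converges in $L^2(0,\infty)$. Using $\int_0^\infty j_nj_\ell\,dx=(-1)^m/[(n-\ell)(n+\ell+1)]$ [13], we obtain
$$S(-2)=\frac2{2\ell+1}\sum_{m\ge0}\Big[\frac1{(2m+1)^2}-\frac1{4(\ell+1+m)^2}\Big],$$
which is Eq. (33).

## Appendix C: Signs of the coefficients

**(i) Multipoles $\ell\ge3$.** Here $L\ge12$, and we take $\delta_c\le\delta\le2$.

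The bracket in (24) is at most $10-2L$, so $\rho<0$. Both quintics in (25) are positive, because $26\delta^3+484\delta^2\le1072\delta$ and $11\delta^3+182\delta^2\le408\delta$. Hence $\sigma\le0$.

We also have $p_2\le0$ and $p_{-1}<0$. Therefore
$$p\le\frac L{12}\big[J+\max(p_0,0)\big],\qquad J=144p_2+12p_1.$$
The first form of $p_2$ in (26) shows that it is convex in $\delta$. The function $p_1$ is convex because
$$\frac{54}{(2+\delta)^3}>\frac{46}{(3+\delta)^3},\qquad \frac12+\frac{32}{(1+\delta)^3}>\frac{24}{4^3}+\frac{116}{5^3}.$$
So $J$ is convex, and substitution gives
$$J(\delta_c)<-61,\qquad J(3/2)<-75,\qquad J(2)<-46.$$
The function $p_0$ is concave, with
$$p_0(1)=53.3,\qquad 0<p_0'(1)<13.8,\qquad p_0(2)<35.6,\qquad p_0'(2)>-49.4.$$

On $[\delta_c,3/2]$, the tangent at $\delta=1$ gives $p_0\le60.2$, while $J<-61$. On $[3/2,2]$, the tangent at $\delta=2$ gives $\max(p_0,0)\le35.6+49.4(2-\delta)$. Adding this linear bound to $J$ produces a convex function that is negative at both ends of the interval. Thus $p<0$ throughout.

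**(ii) The quadrupole.** For $L=6$ we have
$$s_8=-42\delta(11+\delta),\qquad r_5=\frac{(4+\delta)(1-\delta)(9+\delta)}{4(3+\delta)},\qquad r_6=-\frac{\delta(5+\delta)(10+\delta)}{4(4+\delta)}.$$
For $0<\delta<1$ we use (22) to express (21) through $S_6$ and $M_5$. The factors $\delta$ and $1-\delta$ cancel from the denominators, leaving
$$\tfrac23A_2=\tilde\sigma S_6+(U+V)M_5, \tag{C1}$$
with
$$\begin{aligned}
\tilde\sigma&=-\frac{3(2-\delta)(136+126\delta-31\delta^2-14\delta^3-\delta^4)}{(2+\delta)(5+\delta)(10+\delta)},\\
U&=\frac{10}{1+\delta}+\frac6{2+\delta}+\frac{96}{3+\delta}+\frac{392}{5(10+\delta)},\\
V&=-\frac{\delta^3}{24}-\frac{5\delta^2}6+\frac{81\delta}8-\frac{121}4-\frac{672}{5(5+\delta)}.
\end{aligned}$$
Both sides of (C1) are analytic for $0<\delta<2$, so the identity holds on that whole interval.

There $31\delta^2+14\delta^3+\delta^4\le126\delta$, so $\tilde\sigma<0$. The function $U$ is convex. The function $V$ is concave and lies below its tangent at $\delta=1$:
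$$V\le-\frac{217}5+\frac{181}{15}(\delta-1).$$
The sum of $U$ and this tangent is convex. It is less than $-2.6$ at $\delta=0$ and less than $-0.7$ at $\delta=2$. Hence $U+V<0$, and $A_2(\nu)<0$ for all $|\nu|<1$.
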